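\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\ls}{\leqslant}
\newcommand{\gr}{\geqslant}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\range}{Range}

\begin{document}

\title{The second-order term in the Dvoretzky--Rogers volume bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the volume bound $\sqrt{n!/n^n}$ in the Dvoretzky--Rogers
lemma can be improved by a factor $\exp(n^{1/2-o(1)})$, and that the
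exponent $1/2$ is optimal. We also find the sharp asymptotics of the
largest Pl\"ucker coordinate of a Haar-distributed subspace.
\end{abstract}

\section{Main results}

This paper concerns the largest determinant that can be extracted from a
decomposition of the identity. Suppose that $u_1,\ldots,u_N\in S^{n-1}$ and
$c_1,\ldots,c_N>0$ satisfy
\begin{equation}\label{eqn:John}
  \sum_{i=1}^N c_i\,u_i\otimes u_i=I_n.
\end{equation}
Let $\DR_n$ be the largest number such that every such system, of any size
$N$, contains $n$ vectors with $\abs{\det[u_{i_1}\cdots u_{i_n}]}\gr\DR_n$.
By John's theorem and its converse \cite{Ball}, this is the determinant that
can be guaranteed among the contact points of a symmetric convex body in
John's position. The lemma of A.~Dvoretzky and C.~A.~Rogers \cite{DR} gives
\begin{equation}\label{eqn:DR}
  \DR_n\gr\sqrt{n!/n^n}.
\end{equation}
We determine how far this is from the truth.

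\begin{theorem}\label{thm:DR}
As $n\to\infty$,
\[
  \DR_n=\sqrt{n!/n^n}\,\exp\bigl(n^{1/2+o(1)}\bigr).
\]
More precisely, for each $\eps>0$ and all $n\gr n_0(\eps)$,
\[
  n^{1/2-\eps}\ls\log\frac{\DR_n}{\sqrt{n!/n^n}}
  \ls\Bigl(\frac12+\eps\Bigr)\sqrt n\,\log n.
\]
\end{theorem}

The sharpness of (\ref{eqn:DR}) was investigated by A.~Pe\l czy\'nski and
S.~Szarek \cite{PS}. Using the Cauchy--Binet formula and the reduction to
$N\ls n(n+1)/2$, they improved it by a factor that tends to $\sqrt e$. They
also showed, by a random construction, that no exponential improvement is
possible. F.~Fodor, M.~Nasz\'odi and T.~Zarn\'ocz \cite{FNZ} gave a
probabilistic treatment of the improved bound, and B.~Gonz\'alez Merino and
M.~Schymura \cite{GMS} studied the optimal constants in this and related
inequalities. To our knowledge, it was not known whether (\ref{eqn:DR}) can
be improved by an unbounded factor.

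Theorem \ref{thm:DR} is a consequence of two results on subspaces. For $E$
in the Grassmannian $G_{N,n}$, let $V$ be an $n\times N$ matrix whose rows
form an orthonormal basis of $E$. For an $n$-element set
$I\subset\{1,\ldots,N\}$, let $V_I$ be the submatrix with columns in $I$,
and put $p_I=\abs{\det V_I}$. Since $\sum_Ip_I^2=1$, the quantity
\[
  W(E)=\binom Nn^{1/2}\max_Ip_I
\]
is the ratio of the largest minor to the root mean square of all minors.
Moreover $W(E)=W(E^\perp)$, because complementary minors of an orthogonal
matrix have the same modulus. The bound in \cite{PS} rests on the inequality
$W(E)\gr1$. In fact, the minors of a real matrix are always far from being
equal in modulus.

\begin{theorem}\label{thm:all}
Let $\eps>0$. If $d=\min(n,N-n)\gr d_0(\eps)$, then every $E\in G_{N,n}$
satisfies
\[
  \log W(E)\gr d^{1/2-\eps}.
\]
\end{theorem}

For a random subspace we obtain the exact leading term.

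\begin{theorem}\label{thm:random}
Let $E$ be distributed according to the Haar measure on $G_{N,n}$. Put
$d=\min(n,N-n)$ and $L=\log\binom Nn$. If $N\to\infty$ and $\log N=o(d)$,
then
\[
  \frac{\log W(E)}{\sqrt{\frac12L\log(d^2/L)}}\to1
  \quad\text{in probability}.
\]
\end{theorem}

For example, if $N=2n$, then $\log W(E)$ is asymptotic to
$\sqrt{(\log2)\,n\log n}$. Together, the last two theorems show that
$\min_EW(E)=\exp(d^{1/2+o(1)})$ whenever $d\to\infty$ and
$\log N=d^{o(1)}$. We do not determine the factors hidden in the $o(1)$,
here or in Theorem \ref{thm:DR}. In particular, we do not know whether
random subspaces asymptotically minimize $\log W$.

The main work lies in Theorem \ref{thm:all}, which reduces to the case
$N=2n$. Let $U$ be the reflection in $E$. For diagonal $Z$, the polynomial
$\det(I+UZ)$ is a generating function of the determinantal measure
$(p_I^2)$ (see \cite{Lyons}), and a bound on $W(E)$ bounds it from above on
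the cube. The Hessian of its logarithm is minus the entrywise square of a
resolvent. The upper bound forces this square to be close to a matrix of
small trace norm at most points of the cube. The underlying principle, that
many directions of positive curvature lead to large values, also drives
E.~Subag's algorithm for spin glasses \cite{Subag}. We then rule out such
an approximation by constructing a random test matrix.

The upper bound in Theorem \ref{thm:random} is a first moment estimate, in
the spirit of \cite{PS}. The theorem says that this estimate is attained,
as it is in the random energy model \cite{Derrida}, although the minors are
strongly dependent. For the lower bound we expose the rows of a Gaussian
matrix one at a time, as is done for the perceptron in \cite{PX}. For each
row we combine a second moment estimate with concentration of measure, a
device going back to A.~Frieze \cite{Frieze}.

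\section{Preliminaries}\label{section:prelim}

The Euclidean norm is denoted by $\norm\cdot_2$ and the cardinality of a
finite set by $\abs\cdot$. The letter $C$ stands for positive absolute
constants, which may change from line to line.

\subsection{Matrix norms}

We write $\norm X$ for the operator norm, $\norm X_{S_p}$ for the Schatten
norms, $\norm X_{\ell_1}=\sum_{i,j}\abs{X_{ij}}$ and
$\norm X_{\max}=\max_{i,j}\abs{X_{ij}}$. The entrywise product is
$X\circ Y$, while powers $X^a$ always refer to the ordinary product. With
$\langle X,Y\rangle=\sum_{i,j}X_{ij}Y_{ij}$, we have
\begin{equation}\label{eqn:duality}
  \abs{\langle X,Y\rangle}\ls\norm X_{S_1}\norm Y,\qquad
  \abs{\langle X,Y\rangle}\ls\norm X_{\ell_1}\norm Y_{\max}.
\end{equation}
We also use Schur's inequality $\norm{X\circ Y}\ls\norm X\norm Y$, and the
fact that the vector of singular values is a $1$-Lipschitz map from $S_2$
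to $\ell_2$ (see \cite{Bhatia}).

\subsection{Concentration inequalities}

Let $\xi_1,\xi_2,\ldots$ be independent uniform signs. The following facts
are standard; see \cite{BLM}, except where another source is given.
\begin{itemize}
\item[(i)] $\PP(\abs{\sum_ka_k\xi_k}>t\norm a_2)\ls2e^{-t^2/2}$.
\item[(ii)] For real symmetric $m\times m$ matrices $A_k$
  \cite[Chapter 4]{Tropp},
  \[
    \EE\Bigl\lVert\sum_k\xi_kA_k\Bigr\rVert\ls
    \sqrt{2\log(2m)}\,\Bigl\lVert\sum_kA_k^2\Bigr\rVert^{1/2}.
  \]
\item[(iii)] In a product of $m$ finite probability spaces, if
  $\PP(\Omega)\gr e^{-s}$, then the Hamming distance to $\Omega$ exceeds
  $\sqrt{ms/2}+\sqrt{mt/2}$ with probability at most $e^{-t}$.
\item[(iv)] A $1$-Lipschitz function of a standard Gaussian vector exceeds
  its median by $t$ or more with probability at most $e^{-t^2/2}$.
\item[(v)] For $b\ls h$, the least singular value of an $h\times b$
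  standard Gaussian matrix is less than $\sqrt h-\sqrt b-t$ with
  probability at most $e^{-t^2/2}$ \cite[Theorem II.13]{DS}.
\item[(vi)] $\PP(\abs{\chi_k^2-k}>2\sqrt{kt}+2t)\ls2e^{-t}$. The mean and
  the variance of $\log(\chi_k^2/k)$ are $O(1/k)$.
\end{itemize}

\subsection{Taylor coefficients}

The next lemma converts a large derivative at the origin into a large value
at a real point.

\begin{lemma}\label{lem:Taylor}
Let $m\gr2$. Suppose that $H(t)=\sum_kH_kt^k$ takes values in a
finite-dimensional complex normed space, is analytic near the disc
$\abs t\ls r$, and satisfies $\norm{H(t)}\ls m^2$ on this disc. Then for
$k\in\{1,2\}$ there is a real $t\in[-r,r]$ with
\[
  \norm{H_k}\ls\Bigl(\frac{C\log m}{r}\Bigr)^k
  \Bigl(\norm{H(t)}+\frac1m\Bigr).
\]
\end{lemma}

\begin{proof}
Let $D=\lceil3\log_2m\rceil$. By Cauchy's estimates, the Taylor polynomial
of degree $D$ differs from $H$ by at most $m^22^{-D}\ls1/m$ on
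$[-r/2,r/2]$. Apply a norming functional of $H_k$ to this polynomial and
take the real part. By V.~Markov's inequality (see \cite{Rivlin}), the
$k$-th coefficient of a real polynomial $p$ of degree at most $D$ has
modulus at most $D^k\max_{[-1,1]}\abs p$. Rescaling the interval gives the
claim.
\end{proof}

\section{Diagonal perturbations}\label{section:diagonal}

Let $R$ be a real symmetric $m\times m$ matrix with $\norm R\ls1$. For
vectors $z,y,\xi$, we write $Z,Y,\Xi$ for the corresponding diagonal
matrices. Set
\[
  f(z)=\det(I+RZ),\qquad R(z)=(I+RZ)^{-1}R.
\]
The polynomial $f$ is affine in each variable and positive on $(-1,1)^m$.
If $z\in\mathbb C^m$ and $\norm z_\infty\ls1/2$, then $R(z)$ is symmetric
and $\norm{R(z)}\ls2$. Direct computation gives
\begin{equation}\label{eqn:resolvent}
  f(z+y)=f(z)\det(I+R(z)Y),\qquad R(z+y)=R(z)-R(z)YR(z+y).
\end{equation}
Consequently,
\begin{equation}\label{eqn:Hessian}
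  \partial_i\log f(z)=R(z)_{ii},\qquad
  \partial_i\partial_j\log f(z)=-R(z)_{ij}^2.
\end{equation}
For $M\gr1$, we call $R$ \emph{$M$-bounded} if it is real symmetric,
$\norm R\ls1$ and $f\ls e^M$ on $[-1,1]^m$. Principal submatrices inherit
this property. The goal of this section is the following estimate.

\begin{proposition}\label{prop:key}
Let $0<\eps\ls1/24$ and $m\gr m_0(\eps)$. Suppose that $R$ is an
$M$-bounded matrix of order $m$ with
\begin{equation}\label{eqn:spread}
  \norm R_{S_2}^2\gr m/4,\qquad \norm R_{\max}^2\ls m^{-1/2}.
\end{equation}
Then $M\gr m^{1/2-9\eps}$.
\end{proposition}

\subsection{Approximation of the Hessian}

We begin with a consequence of the second-order conditions at a maximum.

\begin{lemma}\label{lem:max}
Let $R$ be $M$-bounded, and let $z\in[-\frac14,\frac14]^m$ satisfy
$f(z)\gr1/2$. Let $0<\delta\ls1$ and suppose that
$\lambda=4M/(\delta^2m)\ls1$. Then there are $y\in[-\frac14,\frac14]^m$ and
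$T\subset\{1,\ldots,m\}$ such that
\[
  f(z+y)\gr f(z),\qquad \norm y_2\ls\delta\sqrt m,\qquad
  \abs{T^c}\ls16\delta^2m,
\]
and the matrix $A=(R(z+y)_{ij}^2)_{i,j\in T}$ satisfies
$\norm A_{\max}\ls2\lambda$ and $\norm A_{S_1}\ls3\lambda m$.
\end{lemma}

\begin{proof}
Let $y$ maximize $\log f(z+y)-\frac\lambda2\norm y_2^2$ over
$[-\frac14,\frac14]^m$. Comparison with $y=0$ gives $f(z+y)\gr f(z)$ and
$\frac\lambda2\norm y_2^2\ls M+\log2\ls2M$. Thus
$\norm y_2^2\ls\delta^2m$, and $T=\{i:\abs{y_i}<1/4\}$ has the required
size.

The maximum is interior in the variables indexed by $T$. By
(\ref{eqn:Hessian}), $R(z+y)_{ii}=\lambda y_i$ for $i\in T$, and
$A+\lambda I$ is positive semidefinite. The diagonal entries of
$A+\lambda I$ are at most $\lambda^2+\lambda\ls2\lambda$. Hence all its
entries are at most $2\lambda$ and its trace norm is at most $2\lambda m$.
\end{proof}

\begin{lemma}\label{lem:approx}
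Let $m$ be large, let $R$ be $M$-bounded with $M\ls\sqrt m$, and let
$m^{-1/8}\ls\delta\ls1$. Suppose that $z$ has independent, centered
coordinates, each taking finitely many values in $[-\frac14,\frac14]$. Then,
with probability at least $1-m^{-10}$, we can write
\[
  R(z)\circ R(z)=A+B,\qquad \norm A_{S_1}\ls12M\delta^{-2},\qquad
  \norm B_{\ell_1}\ls C\delta m.
\]
\end{lemma}

\begin{proof}
Since $f$ is affine in each variable, $\EE f(z)=f(0)=1$. As $f\ls e^M$, it
follows that $\PP(f(z)\gr1/2)\gr e^{-M}/2$. By (iii), with probability at
least $1-m^{-10}$ there is $z'\in[-\frac14,\frac14]^m$ with $f(z')\gr1/2$
that differs from $z$ in at most $Cm^{3/4}$ coordinates. In that case
$\norm{z-z'}_2\ls Cm^{3/8}\ls C\delta\sqrt m$.

Apply Lemma \ref{lem:max} at $z'$; here $\lambda\ls4m^{-1/4}\ls1$. Put
$w=z'+y$ and extend $A$ by zeros to an $m\times m$ matrix. By
(\ref{eqn:resolvent}),
$\norm{R(z)-R(w)}_{S_2}\ls4\norm{z-w}_2\ls C\delta\sqrt m$. The
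Cauchy--Schwarz inequality then yields
\[
  \norm{R(z)\circ R(z)-R(w)\circ R(w)}_{\ell_1}
  \ls\norm{R(z)-R(w)}_{S_2}\norm{R(z)+R(w)}_{S_2}\ls C\delta m.
\]
Each row of $R(w)$ has length at most $2$, so
$\norm{R(w)\circ R(w)-A}_{\ell_1}\ls8\abs{T^c}\ls C\delta m$.
\end{proof}

\subsection{Regularization}

The entries of $R\circ R$ may live on many scales. After deleting a few
indices, however, a suitable power of this matrix is governed by a single
scale $\rho$.

\begin{lemma}\label{lem:regular}
Let $0<\eps<1$ and $m\gr m_0(\eps)$. Let $R$ be real symmetric, with
$\norm R\ls1$, and assume (\ref{eqn:spread}). Then there are a principal
submatrix $R'$ of order at least $m/2$, an integer $a=2^q$ with
$0\ls q\ls2\lceil1/\eps\rceil$, and a number $\rho$ with
$5^{-a}/m\ls\rho\ls m^{-1/2}$, such that $K=R'\circ R'$ satisfies
\begin{equation}\label{eqn:regular}
  \norm K\gr\frac15,\qquad \norm{K^a}_{\max}\ls\rho,\qquad
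  \tr K^{4a}\gr\rho\,m^{1-2\eps}.
\end{equation}
\end{lemma}

\begin{proof}
Put $a_\ell=4^\ell$ and $\rho_\ell=m^{-1/2-\ell\eps}$. Starting with
$K_0=R\circ R$, we construct principal submatrices $K_\ell$, obtained by
deleting at most $\ell m^{1-\eps}$ indices, with
$\norm{K_\ell^{a_\ell}}_{\max}\ls\rho_\ell$.

If $\tr K_\ell^{4a_\ell}\gr\rho_\ell m^{1-2\eps}$, we stop. Otherwise, at
most $m^{1-\eps}$ diagonal entries of $K_\ell^{4a_\ell}$ exceed
$\rho_{\ell+1}$, and we delete their indices to obtain $K_{\ell+1}$. Since
$K_\ell^{4a_\ell}$ is positive semidefinite, its entries on the remaining
indices are at most $\rho_{\ell+1}$. Since $K_\ell$ has nonnegative entries,
the same bound holds for $K_{\ell+1}^{a_{\ell+1}}$.

For $\ell\ls\lceil1/\eps\rceil$ and $m$ large, the entries of $K_\ell$ sum
to at least $m/4-2\ell m^{1-\eps}\gr m/5$. Thus $\norm{K_\ell}\gr1/5$ and
\[
  5^{-a_\ell}\ls\norm{K_\ell^{a_\ell}}\ls m\rho_\ell.
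\]
This is impossible for $\ell=\lceil1/\eps\rceil$ and $m$ large. The process
therefore stops at an earlier $\ell$, and we take $a=a_\ell$ and
$\rho=\rho_\ell$.
\end{proof}

\subsection{A random test matrix}

We now construct a matrix $\Gamma$, small both in operator norm and
entrywise, that correlates with $R(z)\circ R(z)$.

\begin{proof}[Proof of Proposition \ref{prop:key}]
Replace $R$ by the submatrix in Lemma \ref{lem:regular}, and $m$ by its
order. Then $R$ is still $M$-bounded, $\rho\ls m^{-1/2}$, and
(\ref{eqn:regular}) holds with $K=R\circ R$. In this proof, $x\lesssim y$
means that $x\ls(\log m)^{C(\eps)}y$ for $m\gr m_0(\eps)$. In particular,
$\rho\gtrsim1/m$. It suffices to show that $M\gtrsim m^{1/2-8\eps}$, so we
may assume that $M\ls\sqrt m$.

Let $\xi_1,\ldots,\xi_q,\xi,\xi'$ be independent uniform vectors in
$\{-1,1\}^m$, and define
\[
  S_0=R,\qquad S_\tau=S_{\tau-1}\Xi_\tau S_{\tau-1}\quad(1\ls\tau\ls q).
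\]
With $S=S_q$, set
\[
  \Delta=S\Xi S,\qquad \Delta'=S\Xi'S,\qquad \Gamma=\Delta\circ\Delta'.
\]
All of these matrices are symmetric and have operator norm at most $1$.

\medskip\noindent\emph{Step 1: the size of $\Gamma$.}
Given $S_{\tau-1}$, the $(i,j)$ entry of $S_\tau$ is a weighted sum of
signs, whose variance is the $(i,j)$ entry of
$(S_{\tau-1}\circ S_{\tau-1})^2$. By (i), with probability at least
$1-m^{-10}$, the entrywise inequalities
\[
  S_\tau\circ S_\tau\ls C\log m\,(S_{\tau-1}\circ S_{\tau-1})^2
\]
hold for all $\tau$. They imply $S\circ S\ls(C\log m)^{a-1}K^a$ entrywise.
Put $\omega=\norm S_{\max}^2$. As $\omega\ls1$ always, we get
\begin{equation}\label{eqn:omega}
  \EE\omega^s\lesssim\rho^s\qquad\text{for }s\in\{\tfrac12,1,\tfrac32\}.
\end{equation}

Given $S$, each entry of $\Delta$ and of $\Delta'$ has variance at most
$\omega$. By (i), $\EE[\norm\Gamma_{\max}\mid S]\ls C\omega\log m$. Next fix
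$S$ and $\Delta'$, and write $\Gamma=\sum_k\xi(k)A_k$ with
$(A_k)_{ij}=\Delta'_{ij}S_{ik}S_{jk}$. For $x\in\R^m$,
\[
  \sum_k\norm{A_kx}_2^2
  =\sum_{j,k}S_{jk}^2\Bigl(\sum_iS_{ik}\Delta'_{ij}x_i\Bigr)^2
  \ls\omega\sum_{i,j}(\Delta'_{ij})^2x_i^2\ls\omega\norm x_2^2.
\]
Thus $\norm{\sum_kA_k^2}\ls\omega$. From (ii) and (\ref{eqn:omega}) we
conclude that
\begin{equation}\label{eqn:Gamma}
  \EE\norm\Gamma\lesssim\sqrt\rho,\qquad
  \EE\norm\Gamma_{\max}\lesssim\rho.
\end{equation}

\medskip\noindent\emph{Step 2: a resolvent that correlates with $S$.}
Let $r=1/(4q+8)$. We will choose deterministic $t_1,\ldots,t_q\in[-r,r]$ and
set
\[
  z_\tau=t_1\xi_1+\cdots+t_\tau\xi_\tau,\qquad
  Q_\tau=R(z_\tau)\circ S_\tau,
\]
so that $z_0=0$ and $Q_0=K$. For a random matrix $X$, write
$[X]_p=(\EE\norm X_{S_p}^p)^{1/p}$, and let $p_\tau=2^{q-\tau+2}$.

Suppose that $t_1,\ldots,t_{\tau-1}$ have been chosen. Averaging over
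$\xi_\tau$ only, define
\[
  H(t)=\EE_{\xi_\tau}\bigl(R(z_{\tau-1}+t\xi_\tau)\circ S_\tau\bigr).
\]
This is an analytic function with values in the space of complex random
matrices normed by $[\,\cdot\,]_{p_\tau}$. By Schur's inequality, its norm
is at most $2m$ for $\abs t\ls r$. By (\ref{eqn:resolvent}), its first
Taylor coefficient is
\[
  -\EE_{\xi_\tau}\bigl((R(z_{\tau-1})\Xi_\tau R(z_{\tau-1}))\circ
  (S_{\tau-1}\Xi_\tau S_{\tau-1})\bigr)=-Q_{\tau-1}^2.
\]
As $Q_{\tau-1}$ is real symmetric,
$[Q_{\tau-1}^2]_{p_\tau}=[Q_{\tau-1}]_{p_{\tau-1}}^2$. Lemma
\ref{lem:Taylor} and Jensen's inequality therefore provide a real
$t_\tau\in[-r,r]$ for which
\[
  [Q_{\tau-1}]_{p_{\tau-1}}^2\lesssim[H(t_\tau)]_{p_\tau}+\frac1m
  \ls[Q_\tau]_{p_\tau}+\frac1m.
\]
The initial value is $\kappa=[Q_0]_{p_0}=(\tr K^{4a})^{1/(4a)}\gr1/5$. By
induction, $[Q_\tau]_{p_\tau}\gtrsim\kappa^{2^\tau}\gtrsim1$; the second
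inequality shows that the term $1/m$ can be absorbed at each step. Writing
$Q=Q_q$, we obtain
\begin{equation}\label{eqn:Q}
  \EE\tr Q^4\gtrsim\tr K^{4a}\gr\rho\,m^{1-2\eps}.
\end{equation}

\medskip\noindent\emph{Step 3: the correlation with $\Gamma$.}
Put $z(t)=z_q+t(\xi+\xi')$ and
\[
  h(t)=\EE\bigl\langle R(z(t))\circ R(z(t)),\Gamma\bigr\rangle.
\]
For complex $\abs t\ls r$ we have $\norm{z(t)}_\infty\ls1/4$ and
$\abs{h(t)}\ls4m$. With $F=R(z_q)$ and $Y=\Xi+\Xi'$,
\[
  R(z(t))=F-tFYF+t^2FYFYF-\cdots.
\]
Since $\Gamma$ is bilinear in $(\xi,\xi')$, only bilinear terms contribute
to the second Taylor coefficient $h_2$. In $R(z(t))\circ R(z(t))$ these
terms are
\[
  2(F\Xi F)\circ(F\Xi'F)+2F\circ(F\Xi F\Xi'F+F\Xi'F\Xi F).
\]
Averaging over $\xi$ and $\xi'$, and recalling that $Q=F\circ S$, we find
\begin{equation}\label{eqn:h2}
  h_2=2\,\EE\tr Q^4+4\,\EE\sum_{i,j}F_{ij}\langle u_{ij},Fv_{ij}\rangle,
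\end{equation}
where $u_{ij}=(Q_{ik}S_{kj})_k$ and $v_{ij}=(S_{il}Q_{lj})_l$. Because
$\norm F\ls2$ and $\norm S\ls1$,
\[
  \norm{v_{ij}}_2^2\ls\omega^2\sum_lF_{lj}^2\ls4\omega^2,\qquad
  \sum_{i,j}\norm{u_{ij}}_2^2\ls\sum_{i,k}Q_{ik}^2\ls4\omega m.
\]
By the Cauchy--Schwarz inequality, the last term in (\ref{eqn:h2}) has
modulus at most $Cm\,\EE\omega^{3/2}\lesssim m\rho^{3/2}\ls\rho\,m^{3/4}$.
In view of (\ref{eqn:Q}), $h_2\gtrsim\rho\,m^{1-2\eps}$. Since
$\rho\,m^{1-2\eps}\gtrsim m^{-2\eps}$, Lemma \ref{lem:Taylor} gives a real
$t\in[-r,r]$ with
\begin{equation}\label{eqn:hlower}
  \abs{h(t)}\gtrsim\rho\,m^{1-2\eps}.
\end{equation}

\medskip\noindent\emph{Step 4: conclusion.}
The numbers $t_1,\ldots,t_q,t$ are deterministic, so the coordinates of
$z(t)$ are independent and centered. Apply Lemma \ref{lem:approx} with
$\delta=m^{-3\eps}$. By (\ref{eqn:duality}) and (\ref{eqn:Gamma}),
\[
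  \abs{h(t)}\ls12M\delta^{-2}\,\EE\norm\Gamma
  +C\delta m\,\EE\norm\Gamma_{\max}+4m^{-9}
  \lesssim Mm^{6\eps}\sqrt\rho+\rho\,m^{1-3\eps}.
\]
Comparison with (\ref{eqn:hlower}) yields
$M\gtrsim\sqrt\rho\,m^{1-8\eps}\gtrsim m^{1/2-8\eps}$.
\end{proof}

\section{Gaussian minors}\label{section:Gaussian}

Throughout this section, $n\ls N/2$, $N\to\infty$ and $\log N=o(n)$. We put
\[
  L=\log\binom Nn,\qquad \theta=\frac{n}{\sqrt L}.
\]
From $n\log(N/n)\ls L\ls n\log(eN/n)$ we see that $L\gr n\log2$,
$\theta\to\infty$ and $\theta^2\ls2n$. Let $G$ be an $n\times N$ standard
Gaussian matrix, and set
\[
  D_I=\log\frac{\abs{\det G_I}}{\sqrt{n!}}.
\]

\begin{proposition}\label{prop:Gaussian}
$\max_ID_I\big/\sqrt{L\log\theta}\to1$ in probability.
\end{proposition}

Denote the rows of $G$ by $g_1,\ldots,g_n$, and let $\cF_j$ be the
$\sigma$-algebra generated by $g_{j+1},\ldots,g_n$. Regard $\R^I$ as a
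coordinate subspace of $\R^N$, and let $P_{I,j}$ be the orthogonal
projection onto
\[
  \{x\in\R^I:\langle g_i,x\rangle=0\text{ for all }i>j\}.
\]
It is $\cF_j$-measurable and has rank $j$ almost surely. Put
$X_{I,j}=\norm{P_{I,j}g_j}_2$. Given $\cF_j$, the variable $X_{I,j}^2$ has
the $\chi_j^2$ distribution. Orthogonalizing the rows of $G_I$ gives
\begin{equation}\label{eqn:product}
  D_I=\sum_{j=1}^n\log\frac{X_{I,j}}{\sqrt j}.
\end{equation}

We first show that distant index sets have almost orthogonal kernels.

\begin{lemma}\label{lem:overlap}
Let $0<\delta<1$ and $n\gr n_0(\delta)$. If $\abs{I\setminus J}\gr\delta n$
and $j\ls\delta n/2$, then for $t>0$,
\[
  \PP\Bigl(\tr(P_{I,j}P_{J,j})>\frac{C(j^2+t)}{\delta^2n}\Bigr)\ls3e^{-t}.
\]
\end{lemma}

\begin{proof}
Let $A=I\setminus J$ and $B=I\cap J$. We may assume that $B$ is nonempty,
since otherwise the trace is zero. Let $H$ be the matrix with rows
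$g_{j+1},\ldots,g_n$. For $n$ large,
\[
  \sigma=\sqrt{n-j}-\sqrt{\abs B}\gr\delta\sqrt n/4\gr8.
\]
Let $s_i$ be the singular values of $H_B$. The function
$(\sum_i(\sigma-2-s_i)_+^2)^{1/2}$ is $1$-Lipschitz in $H_B$ and has median
zero by (v). By (iv), with probability at least $1-e^{-t}$, the number $k$
of singular values $s_i\ls\sigma/2$ is at most $32t/\sigma^2$.

Let $F$ consist of the vectors in $\range(P_{J,j})$ that are orthogonal to
the corresponding $k$ right singular vectors. It has codimension at most $k$
in $\range(P_{J,j})$. There is a linear map $T:F\to\range(H_B)$, depending
only on $H_J$, with $\norm T\ls2/\sigma$ and $H_B^*Ty=y_B$, where $y_B$
denotes the restriction of $y$ to $B$.

If $x\in\range(P_{I,j})$, then $H_Bx_B=-H_Ax_A$. Hence, for $y\in F$,
\[
  \langle x,y\rangle=\langle x_B,y_B\rangle=-\langle x_A,H_A^*Ty\rangle.
\]
Moreover, $x_A$ lies in $\{w\in\R^A:H_Aw\in\range(H_B)\}$, a subspace of
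dimension $j$ almost surely. If $\Pi$ is the projection onto this subspace,
then $\norm{P_{I,j}y}_2\ls\norm{\Pi H_A^*Ty}_2$ for $y\in F$, and so
\[
  \tr(P_{I,j}P_{J,j})\ls k+\norm{\Pi H_A^*T}_{S_2}^2.
\]
Given $H_J$, the projection $\Pi$ depends only on the component of $H_A$
orthogonal to $\range(H_B)$, whereas $H_A^*T$ depends only on the component
in $\range(H_B)$. These components are independent. Thus the last term is
stochastically dominated by $4\sigma^{-2}\chi^2_{j^2}$, and (vi) completes
the proof.
\end{proof}

The next lemma describes the effect of one row on a family of almost
orthogonal projections.

\begin{lemma}\label{lem:select}
For each $0<\eta<1/4$ there is $c=c(\eta)\in(0,1)$ with the following
property. Let $(P_\alpha)_{\alpha\in\cS}$ be a finite nonempty family of
orthogonal projections of rank $j$ in $\R^N$, and let $1/c\ls u\ls cj$.
Suppose that for each $\alpha$, at most $e^{-10u}\abs\cS$ indices $\alpha'$
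satisfy $\tr(P_\alpha P_{\alpha'})>cj$. If $g$ is a standard Gaussian
vector, then with probability at least $1-e^{-\eta^2u/2}$,
\[
  \bigl\lvert\{\alpha:\norm{P_\alpha g}_2\gr\sqrt j+(1-4\eta)\sqrt u\}
  \bigr\rvert\gr e^{-u}\abs\cS.
\]
\end{lemma}

\begin{proof}
Throughout, $c$ is taken small enough in terms of $\eta$. Let
$\lambda=2(1-\eta)\sqrt{u/j}\ls1/4$, and define
\[
  w_\alpha=(1-\lambda)^{j/2}e^{\lambda\norm{P_\alpha g}_2^2/2},\qquad
  \Omega_\alpha=\Bigl\{\Bigl\lvert\norm{P_\alpha g}_2^2-\frac j{1-\lambda}
  \Bigr\rvert\ls4\sqrt j\Bigr\}.
\]
Under the probability density $w_\alpha$, the variable
$\norm{P_\alpha g}_2^2$ is distributed as $\chi_j^2/(1-\lambda)$.
Chebyshev's inequality gives $\EE w_\alpha1_{\Omega_\alpha}\gr1/2$. On
$\Omega_\alpha$ we have
\[
  \norm{P_\alpha g}_2\gr\sqrt j+(1-2\eta)\sqrt u,\qquad
  \log w_\alpha=\frac{\lambda^2j}4+O(\lambda^3j+\lambda\sqrt j)
  \ls(1-\eta)u.
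\]
Let $\gamma_1,\ldots,\gamma_j$ be the cosines of the principal angles
between the ranges of $P_\alpha$ and $P_{\alpha'}$. Apart from zeros, the
eigenvalues of $P_\alpha+P_{\alpha'}$ are $1\pm\gamma_i$. Therefore
\[
  \EE w_\alpha w_{\alpha'}
  =\prod_{i=1}^j\Bigl(1-\frac{\lambda^2\gamma_i^2}{(1-\lambda)^2}\Bigr)^{-1/2}
  \ls\exp\Bigl(\frac{8u}{j}\tr(P_\alpha P_{\alpha'})\Bigr).
\]
The average $\Sigma=\abs\cS^{-1}\sum_\alpha w_\alpha1_{\Omega_\alpha}$ thus
satisfies $\EE\Sigma\gr1/2$ and
$\EE\Sigma^2\ls e^{8cu}+e^{-2u}\ls2e^{8cu}$. By the Paley--Zygmund
inequality, $\PP(\Sigma\gr1/4)\gr e^{-8cu}/32$. When $\Sigma\gr1/4$, at
least $\frac14e^{-(1-\eta)u}\abs\cS\gr e^{-u}\abs\cS$ of the events
$\Omega_\alpha$ occur.

Let $\phi(g)$ be the $\lceil e^{-u}\abs\cS\rceil$-th largest of the numbers
$\norm{P_\alpha g}_2$. We have shown that
\[
  \PP\bigl(\phi(g)\gr\sqrt j+(1-2\eta)\sqrt u\bigr)\gr e^{-8cu}/32.
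\]
As $\phi$ is $1$-Lipschitz, (iv) implies that its median is at least
$\sqrt j+(1-3\eta)\sqrt u$. The lemma follows by applying (iv) to $-\phi$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Gaussian}]
We start with the upper bound. Since $\Gamma'(s)/\Gamma(s)\ls\log s$ for
Euler's gamma function,
\[
  \log\EE(\chi_j^2/j)^{\beta/2}\ls\frac12\int_0^\beta\log(1+s/j)\,ds
  \qquad(\beta>0).
\]
Comparison with an integral gives
$\sum_{j\ls n}\log(1+s/j)\ls s(1+\log(1+n/s))$. By (\ref{eqn:product}), for
$0<\beta\ls n$,
\[
  \log\EE e^{\beta D_I}\ls\frac{\beta^2}4\bigl(\log(n/\beta)+C\bigr).
\]
For $\beta=2\sqrt{L/\log\theta}$, the right-hand side is $(1+o(1))L$.
Markov's inequality and a union bound give, for each $\eps>0$,
\[
  \PP\Bigl(\max_ID_I>(1+\eps)\sqrt{L\log\theta}\Bigr)
  \ls e^{(2+o(1))L-2(1+\eps)L}\to0.
\]

For the lower bound, fix $0<\eps<1/4$ and put
\[
  j_0=\lceil n\theta^{-1+\eps}\rceil,\qquad
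  j_1=\lfloor n\theta^{-\eps}\rfloor,\qquad
  u_j=\frac L{j\log\theta}\quad(j_0\ls j\ls j_1).
\]
Then $\sum_{j=j_0}^{j_1}1/j=(1-2\eps+o(1))\log\theta$, and hence
$\sum_ju_j=(1-2\eps+o(1))L$. Uniformly for $j_0\ls j\ls j_1$,
\begin{equation}\label{eqn:ranges}
  u_j\gr\frac{n^{\eps/2}}{2\log n},\qquad u_j=o(j),\qquad
  \frac{j^2+L}{n}=o(j).
\end{equation}
In particular, $u_j=o(L)$.

For a given $I$, the number of sets $J$ with $\abs{I\setminus J}<\delta n$
is at most $(e/\delta)^{\delta n}(eN/(\delta n))^{\delta n}$. Choose
$\delta=\delta(\eps)$ so small that this is at most $e^{\eps L/2}$. Let
$c=c(\eps)$ be as in Lemma \ref{lem:select}, and let
$\mathcal O_j\in\cF_j$ be the event that $\tr(P_{I,j}P_{J,j})\ls cj$
whenever $\abs{I\setminus J}\gr\delta n$. By (\ref{eqn:ranges}) and Lemma
\ref{lem:overlap} with $t=3L$, the events
$\mathcal O_{j_0},\ldots,\mathcal O_{j_1}$ all hold with probability at
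least $1-3ne^{-L}$.

Define $\cF_j$-measurable families $\cS_j$ by
\begin{align*}
  \cS_{j_1}&=\Bigl\{I:\sum_{j>j_1}\log(X_{I,j}/\sqrt j)\gr-\log^2n\Bigr\},\\
  \cS_{j-1}&=\bigl\{I\in\cS_j:X_{I,j}\gr\sqrt j+(1-4\eps)\sqrt{u_j}\bigr\}
  \qquad(j=j_1,\ldots,j_0).
\end{align*}
By (vi), any partial sum in (\ref{eqn:product}) has expected modulus at most
$C\log n$. Markov's inequality shows that each $I$ lies outside $\cS_{j_1}$
with probability at most $C/\log n$. Hence $\abs{\cS_{j_1}}\gr e^L/2$ with
probability tending to one.

On the event $\mathcal O_j\cap\{\abs{\cS_j}\gr e^{\eps L}\}$, Lemma
\ref{lem:select} applies conditionally on $\cF_j$, with $\eta=\eps$ and
$u=u_j$. It gives $\abs{\cS_{j-1}}\gr e^{-u_j}\abs{\cS_j}$, except with
conditional probability $e^{-\eps^2u_j/2}$. By (\ref{eqn:ranges}), these
exceptional probabilities sum to $o(1)$. Since
$\frac12\exp(L-\sum_ju_j)\gr e^{\eps L}$, the size condition persists from
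step to step. Thus $\cS_{j_0-1}$ is nonempty with probability tending to
one.

Let $I$ be its lexicographically first member, an $\cF_{j_0-1}$-measurable
choice. Given $\cF_{j_0-1}$, the variables $X_{I,j}^2$ with $j<j_0$ are
independent and $\chi_j^2$-distributed. With probability tending to one,
they contribute at least $-\log^2n$ to (\ref{eqn:product}). In that case
\begin{align*}
  D_I&\gr\sum_{j=j_0}^{j_1}
  \log\Bigl(1+\frac{1-4\eps}{j}\sqrt{\frac L{\log\theta}}\Bigr)-2\log^2n\\
  &=(1-4\eps)(1-2\eps+o(1))\sqrt{L\log\theta}.
\end{align*}
As $\eps$ is arbitrary, the proposition follows.
\end{proof}

\section{Proofs of Theorems \ref{thm:DR}--\ref{thm:random}}

\begin{proof}[Proof of Theorem \ref{thm:random}]
Passing to $E^\perp$ if necessary, we may assume that $n=d$. We use the
Gaussian representation of a random subspace (see, e.g.,
\cite[Proposition 4.1]{PPZ}): the row space $E$ of $G$ is Haar distributed,
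and
\[
  \abs{\det G_I}=\det(GG^*)^{1/2}\,p_I.
\]
The variable $\det(GG^*)$ is a product of independent $\chi_k^2$ variables,
$N-n<k\ls N$. By (vi), its logarithm differs from $\log(n!\binom Nn)$ by a
quantity that is bounded in probability. Hence $\log W(E)-\max_ID_I$ is
bounded in probability. Since $L\log\theta=\frac12L\log(n^2/L)$, the theorem
follows from Proposition \ref{prop:Gaussian}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Suppose first that $N=2n$. The matrix $U=2V^*V-I$ is symmetric and
orthogonal. For $z\in(-1,1)^N$, the Cauchy--Binet formula gives
\begin{align*}
  f(z):=\det(I+UZ)&=\det(I-Z)\det\bigl(V(I+Z)(I-Z)^{-1}V^*\bigr)\\
  &=\sum_{\abs J=n}p_J^2\prod_{i\in J}(1+z_i)\prod_{i\notin J}(1-z_i).
\end{align*}
The products are nonnegative, and their sum over all subsets $J$ is $2^N$.
Thus, for large $N$, the matrix $U$ is $M$-bounded with
\[
  M=\log\bigl(2^N\max_Jp_J^2\bigr)\ls2\log W(E)+\log(N+1).
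\]
(Here $M\gr\log(2^N/\binom Nn)\gr1$.)

Fix $0<\eps\ls1/24$ and assume, for a contradiction, that
$M\ls N^{1/2-10\eps}$. Apply Lemma \ref{lem:max} to $U$ with $z=0$ and
$\delta=1/20$. Let $R$ be $3/4$ times the principal submatrix of
$U(y)=(I+UY)^{-1}U$ on the resulting set $T$. Its order $m$ is at least
$24N/25$. The singular values of $U(y)$ lie in $[4/5,4/3]$, so $\norm R\ls1$
and
\[
  \norm R_{S_2}^2\gr\frac9{16}\Bigl(\frac{16}{25}N
  -2\cdot\frac N{25}\cdot\frac{16}9\Bigr)\gr\frac m4.
\]
Also $\norm R_{\max}^2\ls3200M/N\ls m^{-1/2}$ for large $N$. Finally, if
$z\in[-1,1]^T$ is extended by zeros, then (\ref{eqn:resolvent}) and
$f(y)\gr1$ give
\[
  \det(I+RZ)=f(y+\tfrac34z)/f(y)\ls e^M.
\]
Proposition \ref{prop:key} now yields $M\gr m^{1/2-9\eps}$, which is a
contradiction for large $N$. Hence $\log W(E)\gr n^{1/2-11\eps}$ for large
$n$. As $\eps$ is arbitrary, the theorem holds when $N=2n$.

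The minors of a matrix of rank $n$ are proportional to those of an
orthonormal basis of its row space. We have therefore shown that, for
$n\gr n_0(\eps)$, every real $n\times2n$ matrix $A$ satisfies
\begin{equation}\label{eqn:matrix}
  \max_I\abs{\det A_I}\gr\exp(n^{1/2-\eps})
  \Bigl(\binom{2n}n^{-1}\sum_I(\det A_I)^2\Bigr)^{1/2}.
\end{equation}
In general we may assume that $n=d\ls N/2$. By averaging, $V$ has $2n$
columns whose $n\times n$ minors have mean square at least
$\binom Nn^{-1}$. Applying (\ref{eqn:matrix}) to these columns completes the
proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:DR}]
Let a system (\ref{eqn:John}) be given. Taking traces shows that
$\sum_ic_i=n$. Let $A$ be an $n\times2n$ matrix with independent columns,
each equal to $u_i$ with probability $c_i/n$. As in \cite{FNZ}, the
Cauchy--Binet formula gives, for each $I$,
\[
  \EE(\det A_I)^2=n!\det\Bigl(\sum_i\frac{c_i}n\,u_i\otimes u_i\Bigr)
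  =\frac{n!}{n^n}.
\]
For some realization of $A$, the mean square of the minors is at least
$n!/n^n$. The lower bound now follows from (\ref{eqn:matrix}).

For the upper bound, let $N=\lfloor n^{3/2}\rfloor$, let $E$ be Haar
distributed, and let $v_1,\ldots,v_N$ be the columns of $V$. Then
$u_i=v_i/\norm{v_i}_2$ and $c_i=\norm{v_i}_2^2$ satisfy (\ref{eqn:John}).
Each $c_i$ is distributed as $\chi_n^2/(\chi_n^2+\chi_{N-n}^2)$, with
independent summands. By (vi), with probability tending to one,
\[
  \min_ic_i\gr\frac nN\Bigl(1-C\sqrt{\frac{\log n}n}\Bigr).
\]
Since $\binom Nn=\frac{N^n}{n!}e^{O(\sqrt n)}$, on this event we have
\[
  \max_{i_1<\cdots<i_n}\abs{\det[u_{i_1}\cdots u_{i_n}]}
  =\max_I\,p_I\prod_{i\in I}c_i^{-1/2}
  \ls\sqrt{n!/n^n}\;W(E)\,e^{C\sqrt{n\log n}}.
\]
Here $L=(\frac12+o(1))n\log n$ and $\log(n^2/L)=(1+o(1))\log n$. By Theorem
\ref{thm:random}, $\log W(E)/(\sqrt n\log n)\to1/2$ in probability, and the
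upper bound follows.
\end{proof}

\end{document}
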